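\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Claim}[Th]{Claim}
\theoremstyle{definition}
\newtheorem{Problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\muac}{\mu_{\mathrm{ac}}}
\DeclareMathOperator{\sprt}{sprt}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the sharp transition]{A short proof of the sharp transition in zero overcrowding and undercrowding for stationary Gaussian processes}
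\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feldheim, Feldheim and Priya proved that, for a stationary Gaussian process with spectrum in $\pm[B,A]$, the probability of an atypical number of zeros in $[0,T]$ changes from exponential to Gaussian decay at the densities $\frac{B}{\pi}$ and $\frac{A}{\pi}$. We give a short proof which uses only textbook tools. It also improves the bound at distance $\ep$ beyond either threshold, from $\exp(-c(\ep/\log\ep)^4T^2)$ to $\exp(-c\ep^2T^2)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F:\R\to\R$ be a continuous centered stationary Gaussian process (SGP) of unit variance. Its \emph{spectral measure} is the symmetric probability measure $\mu$ determined by
\[
\E[F(0)F(t)]=\int_\R \cos(\lm t)\,d\mu(\lm).
\]
We write $\muac$ for the absolutely continuous part of $\mu$, and
\[
N_F(T)=\#\{t\in[0,T]:\ F(t)=0\}.
\]
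When $\mu$ has compact support we set
\[
A=\max\{|\lm|:\lm\in\sprt(\mu)\},\qquad B=\min\{|\lm|:\lm\in\sprt(\mu)\}.
\]
By the Kac--Rice formula, the mean density of zeros is $\frac1\pi(\int\lm^2d\mu)^{1/2}$, which lies between $\frac B\pi$ and $\frac A\pi$. Feldheim, Feldheim and Priya~\cite{FFP} discovered that the cost of \emph{overcrowding} (too many zeros) and of \emph{undercrowding} (too few) changes its order at the ends of this range. We prove their two theorems in the following stronger form.

\begin{Theorem}\label{thm:over}
Let $\mu$ have compact support and satisfy $\muac\not\equiv0$.
\begin{enumerate}
\item There are $c,d>0$ such that, whenever $T\ge2$ and $d\sqrt{\frac{\log T}{T}}\le\ep\le1$,
\[
\p\Big(N_F(T)\ge\frac A\pi T+\ep T\Big)\le\exp(-c\ep^2T^2).
\]
\item For each $\ep>0$ there is $c>0$ such that, whenever $T\ge1$,
\[
\p\Big(N_F(T)\ge\frac A\pi T-\ep T\Big)\ge\exp(-cT).
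\]
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:under}
Let $\mu$ have compact support and satisfy $\muac\not\equiv0$.
\begin{enumerate}
\item There are $c,d>0$ such that, whenever $T\ge2$ and $d\sqrt{\frac{\log T}{T}}\le\ep\le1$,
\[
\p\Big(N_F(T)\le\frac B\pi T-\ep T\Big)\le\exp(-c\ep^2T^2).
\]
\item For each $\ep>0$ there is $c>0$ such that, whenever $T\ge1$,
\[
\p\Big(N_F(T)\le\frac B\pi T+\ep T\Big)\ge\exp(-cT).
\]
\end{enumerate}
\end{Theorem}

The second parts are exactly those of \cite[Theorems 1 and 2]{FFP}. The first parts appear there with the bound $\exp(-c(\ep/\log\ep)^4T^2)$, for $T\ge e^8$ and $\ep\in[d_1\frac{\log T}{\sqrt T},d_2]$. Those statements follow from ours by taking $d_1=d$ and $d_2=1/e$.

The rest of the introduction outlines the proofs and compares them with earlier work. Section~\ref{sec:prelim} lists the tools. Both lower bounds are proved in Section~\ref{sec:lower}, and the two upper bounds in Sections~\ref{sec:over} and~\ref{sec:under}. From now on $\mu$ satisfies the hypotheses of the theorems; in particular $A>B\ge 0$.

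\subsection{Main steps of the proof: lower bound}
Both lower bounds come from one statement.

\begin{Prop}\label{prop:lb}
Let $X\ge0$ belong to $\sprt(\mu)$, and let $\ep>0$. There are $a\ge0$ with $|a-X|\le\ep$ and $C>0$ such that
\[
\p\Big(\Big|N_F(T)-\frac a\pi T\Big|\le1\Big)\ge e^{-CT}\qquad\text{for all }T\ge1.
\]
\end{Prop}

As in \cite{FFP}, we force $F$ to resemble a multiple of $\cos(at)$. There this is done with an orthonormal expansion, Anderson's inequality, a ball estimate from \cite{FFN} and the Gaussian correlation inequality. We apply \v Sid\'ak's inequality once, to Taylor coefficients, and then make one Cameron--Martin shift. Both devices are standard in the theory of small deviations~\cite{LS}; see \cite{Hegde} for a recent use of such shifts in a related problem.

\subsection{Main steps of the proof: upper bound}
The starting point, taken from \cite{FFP}, is to average Jensen's formula over discs centered along the interval. In \cite{FFP} the resulting terms are controlled path by path. The circle averages are bounded through Cartwright's class, the Phragm\'en--Lindel\"of theorem and the inequalities of Dudley and Borell--TIS. The centers are then selected at points where $|F|$ is not too small, by means of a small ball estimate from \cite{Priya} which rests on Tur\'an's lemma.

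We integrate over \emph{all} centers and estimate exponential moments. Each real zero then receives exactly the same weight, and convexity reduces everything to values of $F$ at finitely many points. For the circle averages, the variance of $F$ at a single complex point suffices. For the centers, we need about $T$ points at which $F$ has conditional variance bounded below, and Plancherel's identity lets us pick them one at a time. None of the results named in the previous paragraph is needed, apart from Jensen's formula.

Undercrowding is reduced to overcrowding by the frequency shift of Eremenko and Novikov~\cite{EN}, as in \cite{FFP}. We replace the coupling constructed in \cite{FFP} by an identity between two covariances on a lattice.

\subsection{Tightness of the bounds}
For fixed small $\ep$, the order $T^2$ in the upper bounds is correct. This follows from \cite{Priya} for overcrowding and, when $B>0$, from \cite{FFJNN} for undercrowding. The order $T$ in the lower bounds is correct when the covariance is integrable, by \cite{BDFZ}.

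\subsection{Background}
Exponential moments of the integrals in Jensen's formula were used for real zeros by Basu, Dembo, Feldheim and Zeitouni~\cite{BDFZ}. They also pass to fractional moments of products of Gaussian variables, which they estimate sharply, on small discs, under a summability assumption on the correlations. Our discs have radius of order $\ep T$, so crude estimates suffice and no decay of correlations is required.

Feldheim, Feldheim and Nitzan~\cite[\S3.3]{FFN} extract nearly independent samples from the condition $\muac\not\equiv0$, and average over translates of the sampling set. We borrow both ideas. Their samples come from the restricted invertibility theorem of Bourgain and Tzafriri~\cite{BT}. We need only the much weaker Lemma~\ref{lem:points}, whose proof is a dimension count in the spirit of Landau~\cite{Landau}.

\subsection{Future work}
For $\beta\in(\frac12,1]$ and large $T$, Theorem~\ref{thm:over} gives
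\[
\p\Big(N_F(T)\ge\frac A\pi T+T^\beta\Big)\le\exp(-cT^{2\beta}),
\]
where \cite{FFP} has $\exp(-T^{4\beta-2-o(1)})$. We do not prove a matching lower bound, so the following part of \cite[Problem 1]{FFP} is left open.

\begin{Problem}
For which spectral measures is $T^{2\beta}$ the true order of the exponent?
\end{Problem}

\section{Preliminaries}\label{sec:prelim}

We write $\log^+u=\max(\log u,0)$ and $\log^-u=\max(-\log u,0)$. The Lebesgue measure of a set $E$ is $|E|$, and $\xi$ denotes a standard normal variable.

\subsection{Entire functions}

\begin{Th}[Jensen's formula, {\cite[\S2.3]{Levin}}]\label{th:jensen}
If $f$ is entire, $f(x)\ne0$ and $r>0$, then, counting zeros with multiplicity,
\[
\sum_{w:\,f(w)=0}\log^+\frac r{|x-w|}=\frac1{2\pi}\int_0^{2\pi}\log|f(x+re^{i\theta})|\,d\theta-\log|f(x)|.
\]
\end{Th}

\subsection{Gaussian tools}
Put $e_z(\lm)=e^{i\lm z}$. The map $F(t)\mapsto e_t$ extends to the usual \emph{spectral isometry} from the closed complex span of the variables $F(t)$ onto $L^2(\mu)$.

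\begin{Lemma}\label{lem:entire}
Almost surely $F$ extends to an entire function. Its values have centered Gaussian real and imaginary parts, and for all $x,y\in\R$ and $j\ge0$,
\[
\E\big[F^{(j)}(x)^2\big]\le A^{2j},\qquad \E|F(x+iy)|^2\le e^{2A|y|}.
\]
\end{Lemma}

\begin{proof}
The $j$-th mean square derivative $D_j$ of $F$ at $0$ corresponds to $(i\lm)^j$, so $\E D_j^2\le A^{2j}$. Hence $\sum_jD_jz^j/j!$ almost surely converges for all $z$. It also converges in mean square, to the variable corresponding to $e_z$. The sum therefore extends $F$, and $\E|F(x+iy)|^2=\int e^{-2\lm y}d\mu\le e^{2A|y|}$. The first bound follows from $F^{(j)}(0)=D_j$ and stationarity.
\end{proof}

The next two classical facts are needed only for the lower bounds.

\begin{Lemma}[\v Sid\'ak's inequality, \cite{Khatri,Sidak}]\label{lem:sidak}
For a finite or countable family of centered jointly Gaussian variables $X_i$, and numbers $b_i>0$,
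\[
\p\big(|X_i|\le b_i\text{ for all }i\big)\ge\prod_i\p(|X_i|\le b_i).
\]
\end{Lemma}

\begin{Lemma}[Cameron--Martin]\label{lem:CM}
Let $\varphi\in L^2(\mu)$ be real and even, and let $g(t)=\int\varphi(\lm)\cos(\lm t)\,d\mu(\lm)$. For every Borel set $K\subset C^1[0,T]$ with $K=-K$,
\[
\p(F-g\in K)\ge\exp\Big(-\frac12\int\varphi^2d\mu\Big)\,\p(F\in K).
\]
\end{Lemma}

\begin{proof}
Let $Z$ be the real Gaussian variable corresponding to $\varphi$, so that $g(t)=\E[ZF(t)]$. The Cameron--Martin formula \cite[Theorem 14.1]{Janson} states that $\p(F-g\in K)=\E[e^{-Z-\E Z^2/2}\mathbf 1_{\{F\in K\}}]$. By symmetry, $e^{-Z}$ may be replaced by $\cosh Z\ge1$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lb}]
Write $\|f\|=\max_{[0,T]}(|f|+|f'|)$. No constant below depends on $T$.

\smallskip\noindent\textbf{Step 1: Choosing the frequency.}
The interval $I=[X-\ep,X+\ep]$ has positive $\mu$-measure. Bisect it repeatedly, always keeping a closed half of largest measure, and let $a$ be the common point of these intervals. For $\rho\in(0,\ep]$, one of them has length in $(\rho/2,\rho]$, and so
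\begin{equation}\label{eq:mass}
\mu([a-\rho,a+\rho])\ge\kappa\rho,\qquad\text{where }\kappa=\mu(I)/(4\ep).
\end{equation}
Since $\mu$ is symmetric and $X\ge0$, we may replace $a$ by $|a|$.

\smallskip\noindent\textbf{Step 2: Zeros of a perturbed wave.}
Let $\delta=\frac12\min(1,a)$ if $a>0$, and $\delta=\frac12$ if $a=0$. We claim that for $f\in C^1[0,T]$,
\begin{equation}\label{eq:wave}
\|f-\cos(a\,\cdot)\|<\delta\quad\Longrightarrow\quad\Big|N_f(T)-\frac a\pi T\Big|\le1.
\end{equation}
If $a=0$, then $f$ has no zeros. If $a>0$, the multiples of $\pi/a$ cut $[0,T]$ into $\lfloor aT/\pi\rfloor$ full intervals and a remainder. The signs of $f$ alternate at these multiples, so each full interval contains a zero. At any zero $t$ we have $|\cos at|<\frac12$, hence $|a\sin at|>\delta$, and so $f'(t)$ has the sign of $-\sin at$. Thus all zeros in one piece are crossings in the same direction, and each piece contains at most one. This proves \eqref{eq:wave}.

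\smallskip\noindent\textbf{Step 3: Keeping $F$ bounded.}
Consider the event that $|F^{(j)}(k)|\le(2A)^j$ for all integers $j\ge0$ and $k\in[0,T]$. By Lemmas~\ref{lem:entire} and~\ref{lem:sidak}, its probability is at least $q^{T+1}$, where $q=\prod_{j\ge0}\p(|\xi|\le2^j)>0$. On this event, Taylor expansion around $\lfloor t\rfloor$ gives $|F(t)|\le e^{2A}$ and $|F'(t)|\le2Ae^{2A}$ for $t\in[0,T]$. Hence
\[
\p(\|F\|\le R)\ge q^{T+1},\qquad\text{where }R=(1+2A)e^{2A}.
\]

\smallskip\noindent\textbf{Step 4: Adding the wave.}
Fix $\eta\in(0,\ep]$ with $(3+a)\eta<\delta$, and set
\[
M=\frac R\eta,\qquad S=\Big\{\lm:\ \big||\lm|-a\big|\le\frac\eta T\Big\},\qquad h(t)=\frac1{\mu(S)}\int_S\cos(\lm t)\,d\mu(\lm).
\]
For $\lm\in S$ we have $\|\cos(\lm\,\cdot)-\cos(a\,\cdot)\|\le(2+a)\eta$, so the same bound holds for $\|h-\cos(a\,\cdot)\|$. Therefore, on the event $\{\|F-Mh\|\le R\}$, we may apply \eqref{eq:wave} to $f=F/M$. By \eqref{eq:mass}, $\mu(S)\ge\kappa\eta/T$. Lemma~\ref{lem:CM} with $\varphi=M\mathbf 1_S/\mu(S)$ now gives
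\[
\p(\|F-Mh\|\le R)\ge\exp\Big(-\frac{M^2T}{2\kappa\eta}\Big)q^{T+1}\ge e^{-CT}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:over} and~\ref{thm:under}]
Let $X\in\{A,B\}$, $m=\lceil2/\ep\rceil$ and $T\ge1$. By Proposition~\ref{prop:lb}, with probability at least $e^{-CmT}$,
\[
\Big|N_F(mT)-\frac X\pi mT\Big|\le1+\frac\ep\pi mT\le\ep mT.
\]
Split $[0,mT]$ into $m$ intervals of length $T$; almost surely their endpoints are not zeros. On the event above, one of the intervals contains at least $(\frac X\pi-\ep)T$ zeros, and one contains at most $(\frac X\pi+\ep)T$. By stationarity and a union bound, each of the events $\{N_F(T)\ge(\frac X\pi-\ep)T\}$ and $\{N_F(T)\le(\frac X\pi+\ep)T\}$ has probability at least $\frac1me^{-CmT}\ge e^{-cT}$, where $c=Cm+\log m$.
\end{proof}

\section{Upper bound on overcrowding probabilities}\label{sec:over}

For $r>0$ and an interval $J\subset\R$ of length $L\ge2$, define
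\[
U=\int_J\frac1{2\pi}\int_0^{2\pi}\log|F(x+re^{i\theta})|\,d\theta\,dx-\frac{2Ar}\pi L,
\qquad
V=\int_J\log^-|F(x)|\,dx.
\]
The theorem follows from two moment bounds, which are proved in Section~\ref{sec:props}.

\begin{Prop}\label{prop:U}
We have $\E e^{U}\le L^{L/2}$.
\end{Prop}

\begin{Prop}\label{prop:V}
There are $\alpha,C>0$, depending only on $\mu$, such that $\E e^{\alpha V}\le e^{CL}$.
\end{Prop}

\subsection{Proof of the upper bound in Theorem~\ref{thm:over}}
Let $T\ge2$ and $\ep\in(0,1]$, and take
\[
r=\frac{\pi\ep T}{4A},\qquad J=[-r,T+r],\qquad L=T+2r\le\Big(1+\frac\pi{2A}\Big)T.
\]
Integrate Jensen's formula for $F$ over $x\in J$. Every term on its left side is non-negative, and each zero $w\in[0,T]$ contributes $\int_{w-r}^{w+r}\log\frac r{|x-w|}\,dx=2r$. Thus
\[
2rN_F(T)\le\frac{2Ar}\pi(T+2r)+U+V.
\]
If $N_F(T)\ge\frac A\pi T+\ep T$, it follows that
\[
U+V\ge2r\Big(\ep T-\frac{2Ar}\pi\Big)=2s,\qquad\text{where }s=\frac\pi{8A}\ep^2T^2.
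\]
Then $U\ge s$ or $V\ge s$. By Markov's inequality and the two propositions,
\[
\p\Big(N_F(T)\ge\frac A\pi T+\ep T\Big)\le e^{-s}L^{L/2}+e^{-\alpha s+CL}\le\exp\big(-2c\ep^2T^2+C'T\log T\big),
\]
where $c,C'>0$ depend only on $\mu$. The right side is at most $\exp(-c\ep^2T^2)$ when $\ep\ge d\sqrt{\log T/T}$ with $d=\sqrt{C'/c}$. \qed

\subsection{Proof of Propositions~\ref{prop:U} and~\ref{prop:V}}\label{sec:props}

\begin{proof}[Proof of Proposition~\ref{prop:U}]
Let $Y(z)=F(z)e^{-A|\operatorname{Im}z|}$. The mean of $|\sin\theta|$ is $\frac2\pi$, so $U$ is the mean of $\log|Y(x+re^{i\theta})|^L$ over $(x,\theta)\in J\times[0,2\pi]$. By convexity of the exponential,
\[
\E e^U\le\sup_z\E|Y(z)|^L.
\]
By Lemma~\ref{lem:entire}, $Y(z)=Y_1+iY_2$ with centered Gaussians satisfying $\E Y_1^2+\E Y_2^2\le1$. Since $\E|\xi|^L\le L^{L/2}$, Minkowski's inequality with exponent $L/2$ gives
\[
\big(\E|Y(z)|^L\big)^{2/L}\le\big(\E|Y_1|^L\big)^{2/L}+\big(\E|Y_2|^L\big)^{2/L}\le L.\qedhere
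\]
\end{proof}

The absolutely continuous part of $\mu$ enters through the following lemma.

\begin{Lemma}\label{lem:points}
There are $b,\sigma>0$ such that every interval $[0,L]$ contains points $t_1,\dots,t_m$, with $m=\lceil bL\rceil$, for which
\[
\Var\big(F(t_j)\mid F(t_1),\dots,F(t_{j-1})\big)\ge\sigma^2,\qquad j=1,\dots,m.
\]
\end{Lemma}

\begin{proof}
Choose $\delta>0$ and $E\subset[-A,A]$ with $|E|>0$ such that $d\mu\ge\delta\mathbf 1_E\,d\lm$. Put $b=|E|/(4\pi)$ and $\sigma^2=\delta|E|/2$. Suppose that $t_1,\dots,t_n$ have been chosen, where $0\le n<bL$. Let $H$ be the span of $e_{t_1},\dots,e_{t_n}$ in $L^2(E,d\lm)$, and let $\{\phi_l\}$ be an orthonormal basis of $H$. A Gaussian conditional variance is the squared distance to the span of the conditioning variables. So, by the spectral isometry,
\[
\Var\big(F(t)\mid F(t_1),\dots,F(t_n)\big)\ge\delta\dist_{L^2(E)}(e_t,H)^2
=\delta\Big(|E|-\sum_l\Big|\int_Ee^{i\lm t}\,\overline{\phi_l(\lm)}\,d\lm\Big|^2\Big).
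\]
The sum has at most $n$ terms, and by Plancherel's identity each has integral $2\pi$ over $t\in\R$. Hence at some $t\in[0,L]$ the sum is at most $2\pi n/L<|E|/2$. Take this point as $t_{n+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:V}]
By stationarity we may assume that $J=[0,L]$. With the points of Lemma~\ref{lem:points}, put
\[
W(u)=\frac12\sum_{j=1}^m\log^-|F(u+t_j)|,\qquad\text{so that}\qquad e^{W(u)}=\prod_{j=1}^m\max\big(1,|F(u+t_j)|^{-1/2}\big).
\]
Given $F(u+t_1),\dots,F(u+t_{j-1})$, the variable $F(u+t_j)$ has a density bounded by $1/(\sigma\sqrt{2\pi})$. The conditional mean of the $j$-th factor is therefore at most
\[
1+\frac1{\sigma\sqrt{2\pi}}\int_{-1}^1|v|^{-1/2}dv\le1+\frac2\sigma.
\]
Integrating out the factors from last to first gives $\E e^{W(u)}\le(1+2/\sigma)^m$ for every $u$. Each interval $[t_j-L,t_j+L]$ contains $J$, so
\[
\frac1{2L}\int_{-L}^LW(u)\,du\ge\frac m{4L}V\ge\frac b4V.
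\]
By convexity of the exponential, $\E e^{bV/4}\le(1+2/\sigma)^m\le e^{CL}$.
\end{proof}

\section{Upper bound on undercrowding probabilities}\label{sec:under}

Let $G$ be an SGP with covariance
\[
\E[G(0)G(t)]=\int_\R\cos\big((A-|\lm|)t\big)\,d\mu(\lm).
\]
Its spectral measure is the symmetrized image of $\mu$ under $\lm\mapsto A-|\lm|$. This measure has a non-trivial absolutely continuous part, and the largest point of its support is $A-B$.

\begin{Claim}\label{claim}
For all $T>0$ and $u\in\R$,
\[
\p\big(N_F(T)\le u\big)\le\p\big(N_G(T)\ge\lfloor AT/\pi\rfloor-u\big).
\]
\end{Claim}

Take $u=\frac B\pi T-\ep T$. If $d\ge2$, then $\ep T\ge2$ in the range of Theorem~\ref{thm:under}, and the claim gives
\[
\p\Big(N_F(T)\le\frac B\pi T-\ep T\Big)\le\p\Big(N_G(T)\ge\frac{A-B}\pi T+\frac\ep2T\Big).
\]
The upper bound in Theorem~\ref{thm:under} now follows from that of Theorem~\ref{thm:over}, applied to $G$ with $\ep/2$ in place of $\ep$, after adjusting $c$ and $d$. \qed

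\begin{proof}[Proof of Claim~\ref{claim}]
Let $\tau=\pi/A$ and $n=\lfloor T/\tau\rfloor$. For every integer $k$,
\[
\cos\big((A-|\lm|)k\tau\big)=(-1)^k\cos(\lm k\tau).
\]
Hence the Gaussian vectors $(G(k\tau))_{k=0}^n$ and $((-1)^kF(k\tau))_{k=0}^n$ have the same law. Almost surely none of their entries vanishes. Let $S_F$ and $S_G$ count the sign changes of $F$ and $G$ along $0,\tau,\dots,n\tau$. Then $S_G$ has the same law as $n-S_F$. Since $S_F\le N_F(T)$ and $S_G\le N_G(T)$,
\[
\p(N_F(T)\le u)\le\p(S_F\le u)=\p(S_G\ge n-u)\le\p(N_G(T)\ge n-u).\qedhere
\]
\end{proof}

\end{document}
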